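\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsfonts,latexsym}

\def\o{\overline}
\def\td{{\rm td}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\G{{\cal G}}
\def\cont{\mathfrak{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]{\em #1.}}{~$\Box$\end{trivlist}}

\begin{document}

\title{The Theory of Generic Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A homeomorphism $\Phi$ of the plane carries the complex field to a
second field structure on $\C$. We determine the first-order theory of
$(\C,+,\times,\Phi)$ for a comeagre set of orientation-preserving $\Phi$.
It is decidable and $\omega$-stable, these structures are all isomorphic,
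and the two fields form Hrushovski's free fusion. No analytic
homeomorphism realizes this fusion, but the corresponding theory of a
bijection of $\C^m$, $m \geq 2$, is realized by generic holomorphic
automorphisms of Jacobian~1.
\end{abstract}

\section{Introduction}

In~\cite{Hru} Hrushovski showed how to ``fuse'' two algebraically closed
fields on a single set. The construction is governed by the inequality
\begin{equation} \label{fus}
\td_1(A)+\td_2(A) \geq |A| \quad \mbox{for every finite set } A,
\end{equation}
where $\td_1$ and $\td_2$ are the transcendence degrees in the two fields.
Before it is collapsed to a strongly minimal set, it yields an
$\omega$-stable structure known as the free fusion~\cite{Hol,Hils}.

Zilber has suggested that structures obtained by this method should have
analytic prototypes~\cite{Zil}. Wilkie~\cite{Wil} and Koiran~\cite{Koi}
confirmed this for a field with a generic function, and
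Dmitrieva~\cite{Dmi} has given generic entire functions with quasiminimal
structures. Koiran asked whether other theories built by amalgamation have
analytic models, and proposed in particular the limit theory of generic
curves~\cite{CHKP}.

In this paper we answer his question for the free fusion of two fields of
characteristic~0. The two fields cannot be copies of $\C$ identified by an
analytic homeomorphism, or even by a locally Lipschitz or quasiconformal
one. On the other hand, the fusion has a natural topological model: it is
what one obtains from a {\em typical} orientation-preserving homeomorphism,
in the sense of Baire category. The theory remains $\omega$-stable and
decidable when the homeomorphism itself is added to the language.
The structure is moreover saturated, so that any two typical homeomorphisms
are conjugate by a field automorphism of~$\C$.

In dimension $m \geq 2$ the obstruction disappears. A typical
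volume-preserving holomorphic automorphism of $\C^m$ is a generic bijection
in the same sense, and its structure is quasiminimal: every definable
subset of $\C$ is countable or co-countable. (This property fails for some
entire functions~\cite{Dem}.) As a by-product, the limit theory of generic
curves is realized by a holomorphically embedded line in $\C^2$.
We do not treat the collapsed theories, and we make no progress on Zilber's
conjecture for the complex exponential, which is the main open problem of
this area.

The axioms are given in section~\ref{axioms}. In section~\ref{structure} we
state the results and present two tools. Sections~\ref{start}
and~\ref{horseshoe} contain the proof of the main theorem, and
section~\ref{analytic} deals with analytic models.

\section{Axiomatization} \label{axioms}

Fix $m \geq 1$. We consider an algebraically closed field $K$ of
characteristic~0 with a map $\Phi:K^m \rightarrow K^m$. Its graph is
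denoted by $\Gamma$ or $\Gamma_\Phi$. A point of $(K^{2m})^n$ is written
$\o v=(v_1,\ldots,v_n)$, where $v_i=(x_i,y_i) \in K^m\times K^m$.
For $I \subseteq \{1,\ldots,n\}$, the projection of a set $T$ on the
components $v_i$, $i \in I$, is denoted by $T_I$.
The arguments of this section follow the usual pattern for
amalgams~\cite{Hru,Poi,CHKP,Koi2}.

\subsection{The Theory of a Generic Bijection}

An irreducible variety $V \subseteq (K^{2m})^n$ is {\em primitive} if
\begin{itemize}
\item[(P1)] $\dim V=mn$, and $\dim V_I>m|I|$ for every nonempty proper
subset $I$;
\item[(P2)] none of the maps $x_i,y_i:V \rightarrow K^m$ is constant;
\item[(P3)] the maps $x_i$ are pairwise distinct on $V$, and so are the $y_i$.
\end{itemize}
For tangent spaces, ``primitive'' will mean (P1) and (P2) only.

Let $F:K^{2mn}\times K^r \rightarrow K^{mn}$ and
$Q:K^{2mn}\times K^r \rightarrow K$ be polynomial maps with integer
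coefficients. Given $p \in K^r$, a zero $\o v$ of $F_p=F(\cdot,p)$ is
{\em primitive} if $Q(\o v,p)\neq 0$, the $x_i$ are pairwise distinct, the
$y_i$ are pairwise distinct, and the kernel of the Jacobian matrix of $F_p$
at $\o v$ is primitive (so this matrix has rank $mn$).
Let $Z_p$ be the set of primitive zeros.
The theory $T_m$ has the following axioms.
\begin{enumerate}
\item $K$ is an algebraically closed field of characteristic 0.
\item $\Phi$ is a bijection.
\item The Schanuel axioms: $\td(Y/\Q)\geq m|Y|$ for every finite
$Y \subseteq \Gamma$.
\item The inductive axioms: for each pair $(F,Q)$ and all $p$, if $Z_p$ is
nonempty then it meets $\Gamma^n$.
\end{enumerate}
Like the well balanced zeros of~\cite{Koi}, primitive zeros are defined by
open conditions. For $K=\C$ the set $Z=\{(\o v,p);\ \o v\in Z_p\}$ is open
in $\{F=0\}$. It is a complex manifold, and the projection
$\pi:Z \rightarrow \C^r$ is a submersion.

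\begin{lemma} \label{local}
If $U$ is a nonempty Zariski open subset of a primitive variety $V$, there
are $F$, $Q$ and $p$ such that $\emptyset \neq Z_p \subseteq U$.
\end{lemma}
\begin{proof}
By generic smoothness there is a smooth point of $U$ with a primitive
tangent space, distinct $x_i$ and distinct $y_i$. Near this point $V$ is
defined by $mn$ polynomials with independent differentials. Take one more
polynomial which is nonzero at the point, and vanishes on $V\setminus U$ and
on the other components of their zero set. Let $p$ list all the coefficients.
\end{proof}

\subsection{Completeness}

Assume axioms 1--3. In this subsection subfields are algebraically closed,
and $E\langle X\rangle$ is the subfield generated by $E$ and the coordinates
of $X$. A subfield is {\em small} if its transcendence degree is finite.
We set $\Gamma(E)=\Gamma\cap E^{2m}$, and call {\em new} the finite subsets
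of $\Gamma\setminus\Gamma(E)$. We say that $E$ is {\em strong} if
$\td(Y/E)\geq m|Y|$ for all new $Y$, and that $Y$ is {\em tight} if equality
holds. An element $a$ is {\em free} over $E$ if $\td(a,Y/E)>m|Y|$ for all
new $Y$, including the empty set.

Let $E$ be strong. The following facts follow from the additivity of
transcendence degree. If $Y$ is tight then $E\langle Y\rangle$ is strong and
$\Gamma(E\langle Y\rangle)=\Gamma(E)\cup Y$. If $a$ is free then
$E\langle a\rangle$ is strong and $\Gamma(E\langle a\rangle)=\Gamma(E)$.
The union of a chain of strong subfields is strong.

For small $L$ set $\delta(L)=\td(L/\Q)-m|\Gamma(L)|$. This function is
nonnegative and submodular, and $L$ is strong if and only if
$\delta(L')\geq\delta(L)$ for all small $L'\supseteq L$.
Every finite subset of a strong subfield $E$ lies in a small strong
subfield of $E$. Indeed, take a small $L\subseteq E$ containing it with
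$\delta(L)$ minimal, and split a set which is new over $L$ into its parts
inside and outside $\Gamma(E)$.

Let $\kappa$ be an uncountable cardinal. We say that $(K,\Phi)$ is
{\em $\kappa$-rich} if for every strong $E$ with $|E|<\kappa$:
\begin{itemize}
\item[(R1)] there is a free element over $E$;
\item[(R2)] every primitive variety over $E$ has a point whose components
are distinct elements of $\Gamma\setminus\Gamma(E)$.
\end{itemize}
Since $E$ is strong, the point in (R2) is generic over $E$ and its
components form a tight set.

\begin{lemma} \label{forth}
Between two $\kappa$-rich structures, the field isomorphisms which preserve
$\Gamma$ between strong subfields of cardinality $<\kappa$ form a nonempty
back-and-forth system.
\end{lemma}
\begin{proof}
The algebraic closure of $\Q$ is strong and contains no point of $\Gamma$,
so the system is nonempty. Let $\sigma:E\rightarrow E'$ belong to it and let
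$a\notin E$. If $a$ is free, send it to a free element. Otherwise
$a\in E\langle Y\rangle$ for some tight $Y$. Let $Y_0$ be a minimal nonempty
tight subset of $Y$. As $Y\setminus Y_0$ is tight over $E\langle Y_0\rangle$,
it suffices by induction to extend $\sigma$ to $E\langle Y_0\rangle$.

Suppose that $Y_0=\{(x,y)\}$ with $x\in E^m$. The point of the second graph
above $\sigma(x)$ is new over $E'$, hence of transcendence degree $m$, and
we send $(x,y)$ to it. The case $y\in E^m$ is symmetric. In all other cases
the locus $V$ of $Y_0$ over $E$ is primitive, and we apply (R2) to $\sigma(V)$.
\end{proof}

\begin{lemma} \label{satrich}
A $\kappa$-saturated model of $T_m$ is $\kappa$-rich.
\end{lemma}
\begin{proof}
(R2) follows from Lemma~\ref{local} and saturation. To be free over $E$ it
suffices to be free over all small strong $L\subseteq E$. This is a partial
type, because each $\Gamma(L)$ is finite. A finite part of this type concerns
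only sets $Y$ of size at most some $k\geq 1$. A general linear subspace of
dimension $mn$ is a primitive variety. Take one with $n>k$, let $\o v$ be
given by (R2), and pick $a\in E\langle\o v\rangle\setminus E$.
If $Y$ is new over $L$ and $|Y|\leq k$, write $Y=Y_1\cup Y_2\cup Y_3$, where
$Y_1=Y\cap\Gamma(E)$, $Y_2$ consists of components of $\o v$, and $Y_3$ is
new over $E\langle\o v\rangle$. By (P1),
$$\td(a,Y/L)\geq\td(Y_1/L)+\td(a,Y_2/E)+\td(Y_3/E\langle\o v\rangle)>m|Y|.$$
The type is therefore consistent.
\end{proof}

The consistency of $T_m$ will follow from Theorems~\ref{main}
and~\ref{holo}. We set $\cont=2^{\aleph_0}$.

\begin{proposition} \label{complete}
The theory $T_m$ is complete, decidable and $\omega$-stable. All free
elements over a small strong subfield have the same type over it.
A $\cont$-rich structure of cardinality $\cont$ is a saturated model of $T_m$.
\end{proposition}
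\begin{proof}
Completeness follows from the two lemmas, and decidability from the fact
that the axioms are recursive. Over a small subfield, strongness and
freeness pass to elementary extensions, whence the second assertion.
In an $\aleph_1$-saturated model any countable set lies in a countable
strong subfield $E$. The type over $E$ of an element $a$ is the free type,
or else is determined by the locus of $(a,Y)$ for a tight $Y$ with
$a\in E\langle Y\rangle$. There are thus countably many types.
In particular $T_m$ has a saturated model of cardinality $\cont$.
It is $\cont$-rich, and a back-and-forth of length $\cont$ shows that any
$\cont$-rich structure of this cardinality is isomorphic to it.
\end{proof}

\subsection{The Free Fusion} \label{fusion}

Consider sets which are embedded in two algebraically closed fields of
characteristic~0 and satisfy~(\ref{fus}). An embedding between such sets
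must preserve the algebraic relations and non-relations in both fields.
Set $d(A)=\td_1(A)+\td_2(A)-|A|$. A finite $A\subseteq B$ is
{\em self-sufficient} in $B$ if $d(A')\geq d(A)$ for all finite $A'$ between
$A$ and $B$. A {\em rich fusion} is a structure $M$ of this class such that,
if $A$ is self-sufficient in $M$ and in a finite structure $B$, then $B$
embeds self-sufficiently in $M$ over $A$. The theory of the free fusion is
the common theory of the rich fusions.

For $m=1$ we obtain a second field structure on $K$ by setting
$a\oplus b=\Phi^{-1}(\Phi(a)+\Phi(b))$ and
$a\otimes b=\Phi^{-1}(\Phi(a)\Phi(b))$.

\begin{proposition} \label{reduct}
If $(K,\Phi)\models T_1$ then $(K,+,\times,\oplus,\otimes)$ is a model of
the theory of the free fusion.
\end{proposition}
\begin{proof}
We may assume that $(K,\Phi)$ is $\aleph_1$-rich. Axiom~3
implies~(\ref{fus}). Let $A$ and $B$ be as above, and let $L$ be a small
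strong subfield containing $A\cup\Phi(A)$. We may assume that $B$ is a
minimal self-sufficient extension of $A$.

If $d(B)=d(A)$, every embedding over $A$ is self-sufficient. If $B$ has one
more element than $A$, this element is algebraic over $A$ in exactly one
field. Realize its algebraic type in $K$; the realization is transcendental
in the other field because $A$ is self-sufficient. If $B$ has $n\geq 2$ more
elements, let $V_1$ and $V_2$ be absolutely irreducible components of their
loci over $A$ and $\Phi(A)$. Then $V_1\times V_2$ is primitive, and (R2)
provides the embedding.

Otherwise $B=A\cup\{b\}$ with $d(B)=d(A)+1$. Choose $b\in K$ free over $L$.
For a finite $C\supseteq A\cup\{b\}$ let $C_0=C\cap L\cap\Phi^{-1}(L)$, and
let $Y$ be the part of $\Gamma$ above $C\setminus C_0$. Then
$d(C)\geq d(C_0)+\td(Y/L)-|Y|\geq d(A)+1$, as required.
\end{proof}

\section{Structure of the Proof} \label{structure}

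From now on $K=\C$. Let $\G_1$ be the group of orientation-preserving
homeomorphisms of $\C$. For $m\geq 2$ let $\G_m$ be the group of holomorphic
automorphisms of $\C^m$ with Jacobian determinant~1. With the compact-open
topology these are Polish groups. A property holds for {\em generic} $\Phi$
if it holds on a comeagre set.

\begin{theorem}[Main Theorem] \label{main}
For generic $\Phi\in\G_1$, the structure $(\C,+,\times,\Phi)$ is a saturated
model of $T_1$. In particular these structures are pairwise isomorphic, and
$(\C,+,\times,\oplus,\otimes)$ is a saturated model of the theory of the
free fusion.
\end{theorem}

\begin{theorem} \label{nosmooth}
If a continuous bijection $\Phi$ of $\C$ belongs to the Sobolev space
$W^{1,s}_{\rm loc}$ for some $s>2$, then $(\C,+,\times,\oplus,\otimes)$ is
not a model of the theory of the free fusion. This applies to real analytic,
locally Lipschitz and quasiconformal maps.
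\end{theorem}

\begin{theorem} \label{holo}
Let $m\geq 2$. For generic $\Phi\in\G_m$, the structure
$(\C,+,\times,\Phi)$ is a quasiminimal model of $T_m$.
\end{theorem}

The difficulty in Theorem~\ref{main} is that an inductive axiom involves
uncountably many parameters. As in~\cite{Koi} we treat a compact set of
parameters at once. Intersection theory provides approximate solutions, and
we make them exact one equation at a time. By (P1), finitely many tiny
holomorphic discs in the graph take care of each of the first $n-1$
equations. For the last equation we must meet a whole family of curves, and
here we use thin rectangles as in Smale's horseshoe.

We regard elements of $\G_1$ as homeomorphisms of the Riemann sphere $S$
which fix $\infty$. The topology is then that of uniform convergence for the
spherical distance $\rho$. Diffeomorphisms of $S$ are dense in
$\G_1$~\cite{Mun}, and polynomial automorphisms are dense in $\G_m$ for
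$m\geq 2$~\cite{And}. The rest of this section contains two general position
arguments.

\begin{lemma} \label{spray}
Let $C$ be a compact set of $N$-tuples of distinct points of $\C^m$. There
is a smooth family $\Psi_s\in\G_m$, $s\in\R^D$, such that $\Psi_0$ is the
identity and $s\mapsto(\Psi_s(c_1),\ldots,\Psi_s(c_N))$ is a submersion for
small $s$ and all $\o c$ near $C$. For $m\geq 2$ the $\Psi_s$ are polynomial.
\end{lemma}
\begin{proof}
Compose the flows of finitely many complete vector fields whose values span
$(\C^m)^N$ over $\R$ at each tuple of $C$. By compactness it suffices to find
such fields for one tuple. For $m=1$ use fields with compact support.
For $m\geq 2$ use the fields $f(\ell(x))e$, where $f$ is a polynomial,
$\ell$ is a linear form separating the $c_i$, and $\ell(e)=0$.
\end{proof}

\begin{proposition} \label{schanuel}
Let $k\subseteq\C$ be a countable field. For generic $\Phi\in\G_m$ we have
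$\td(Y/k)\geq m|Y|$ for every finite $Y\subseteq\Gamma_\Phi$.
\end{proposition}
\begin{proof}
Let $W\subseteq\C^{2mn}$ be an algebraic set over $k$ of dimension $<mn$,
and $C$ a compact set of $n$-tuples of distinct points. The set of $\Phi$
such that $(\o x,\Phi(\o x))\notin W$ for all $\o x\in C$ is open, and it
suffices to show that it is dense. Let $\Phi$ be smooth and apply
Lemma~\ref{spray} to $\Phi(C)$. The map
$(\o x,s)\mapsto(\o x,\Psi_s\Phi(\o x))$ is a submersion near
$C\times\{0\}$. There the preimage of $W$ is a countable union of manifolds
of real dimension $<D$. Hence $\Psi_s\Phi$ is as required for almost all
small $s$.
\end{proof}

\begin{lemma} \label{linear}
Let $G=\C^*$ if $m=1$ and $G={\rm SL}_m(\C)$ if $m\geq 2$. Let $T$ be a
primitive tangent space.
\begin{itemize}
\item[(i)] There are $A_1,\ldots,A_n\in G$ such that the equations
$y_i=A_ix_i$ have no nonzero common solution in $T$.
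\item[(ii)] If $m=1$ and $n\geq 2$, there is $A\in G$ such that
$T'=T\cap\{y_1=Ax_1\}$ projects isomorphically onto a primitive space in the
variables $v_2,\ldots,v_n$.
\end{itemize}
\end{lemma}
\begin{proof}
For any subspace $U\subseteq\C^{2m}$, the graph of a general $A\in G$ meets
$U$ in dimension $\max(\dim U-m,0)$. To see this we may assume that
$\dim U=m$, say $U=\{Bx+Cy=0\}$. The polynomial $\det(B+CA)$ is nonzero and
of degree at most $m$, which settles the case $m=1$. If $m\geq 2$ and it
vanishes on ${\rm SL}_m$, it is a nonzero constant multiple of $\det A-1$.
Then $B$ and $C$ are invertible, so its linear part
$\det(B)\,{\rm tr}(B^{-1}CA)$ is nonzero, a contradiction.

Suppose only that $\dim T=mn$ and $\dim T_I\geq m|I|$ for all $I$. For
$I\subseteq\{2,\ldots,n\}$ apply the above to $T_{\{1\}}$ and to
$\{v_1;\ \o v\in T,\ \o v_I=0\}$. For general $A$ we obtain
$\dim T'=m(n-1)$ and
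$$\dim T'_I=\min(\dim T_I,\ \dim T_{I\cup\{1\}}-m).$$
This gives (i) by induction, and (ii) for $n\geq 3$, since (P1) then implies
(P2). For $n=2$ in (ii), $T$ is the graph of a linear automorphism of $\C^2$,
and the image of a general line is not a coordinate axis.
\end{proof}

\section{A Starting Point for the Perturbation} \label{start}

In this section and the next one $m=1$, and a pair $(F,Q)$ is fixed.
We say that $\Omega\subseteq Z$ {\em covers} a set $P\subseteq\C^r$ if its
fibre $\Omega_p$ is nonempty for all $p\in P$.

\subsection{Approximate Solutions}

A point $\o v$ is an {\em $\eta$-solution} for $\Phi$ if
$\rho(y_i,\Phi(x_i))<\eta$ for all $i$.

\begin{proposition} \label{approx}
If $Z_p$ is nonempty, it contains an $\eta$-solution for every
$\Phi\in\G_1$ and every $\eta>0$.
\end{proposition}
\begin{proof}
Let $\o V$ be the closure in $S^{2n}$ of a component of $Z_p$. Since $\Phi$
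has degree~1, its graph $\o\Gamma$ in $S\times S$ is homologous to
$[S\times{\rm pt}]+[{\rm pt}\times S]$. The intersection number of $\o V$
with $\o\Gamma^{\,n}$ is thus the sum of the degrees of the $2^n$
projections $\o V\rightarrow S^n$ which retain one of $x_i,y_i$ for each $i$.
These degrees are nonnegative. One of them is positive, because
$\bigwedge_i(dy_i-A_i\,dx_i)\neq 0$ at a point of $\o V$ for suitable $A_i$
by Lemma~\ref{linear}.(i). Hence $\o V$ meets $\o\Gamma^{\,n}$. The points of
$Z_p$ close to an intersection point are $\eta$-solutions.
\end{proof}

\subsection{Separation of the Variables}

The next lemma will allow us to use disjoint parts of the plane for the $n$
equations, whatever the value of the parameter.

\begin{lemma} \label{separate}
An open subset of $Z$ which covers a compact set $P$ contains an open subset
$\Omega$ which covers $P$, such that the sets $x_i(\Omega)$ are pairwise
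disjoint and the sets $y_i(\Omega)$ are pairwise disjoint.
\end{lemma}
\begin{proof}
It suffices to show how to shrink $\Omega$ so that $x_1(\Omega)$ is disjoint
from the other $x_j(\Omega)$, and to repeat this for each variable.
Fix a dense subset of $\C$ which is algebraically independent over $\Q$.
The map $(x_1,\pi)$ is a submersion on $Z$ by (P2). By compactness our dense
set has a finite subset $B$ such that $x_1(\Omega_p)$ contains at least
$2r+1$ elements of $B$ for each $p\in P$.

We claim that $\Omega_p$ has a point with $x_1\in B$ and
$x_2,\ldots,x_n\notin B$. Suppose not, and let $b\in B\cap x_1(\Omega_p)$.
Then some $x_j$ is equal to a constant $b'\in B\setminus\{b\}$ on a nonempty
open part of $\Omega_p\cap\{x_1=b\}$. The sets $Z_p\cap\{x_1=b\}$ and
$Z_p\cap\{x_j=b'\}$ have pure dimension $n-1$, so $x_1=b$ on a component of
the latter. Hence $b$ is algebraic over $\Q(p,b')$. Delete from
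$B\cap x_1(\Omega_p)$ one element of each cycle of the map $b\mapsto b'$.
At least $r+1$ elements remain, and they are algebraic over $p$ and the
other elements of $B$. Thus $\td(B/\Q(p))<|B|-r$, which is impossible.

Such a point can be continued to nearby parameters with $x_1$ fixed.
By compactness there is $\gamma>0$ such that the open subset of $\Omega$
defined by ${\rm dist}(x_1,B)<\gamma<{\rm dist}(x_j,B)$, $j\geq 2$, still
covers $P$.
\end{proof}

\section{The Horseshoe Method} \label{horseshoe}

An {\em $\eta$-patch} for $\Phi$ is an orientation-preserving real affine
isomorphism $\psi:D\rightarrow D'$ between compact convex subsets of $\C$ of
spherical diameter $<\eta$, such that $\rho(\psi(c),\Phi(c))<\eta$ for some
interior point $c$ of $D$. Patches are {\em disjoint} if their domains are
pairwise disjoint and so are their images.

\begin{lemma} \label{extend}
Let $\Phi\in\G_1$ be a diffeomorphism and $\epsilon>0$. There is $\eta>0$
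such that any finite family of disjoint $\eta$-patches extends to some
$\Phi'\in\G_1$ within distance $\epsilon$ of $\Phi$.
\end{lemma}
\begin{proof}
Let $\psi_k:D_k\rightarrow D'_k$ be the patches, with their points $c_k$.
The first step is an argument of Nitecki and Shub~\cite{NS}.
Join $\Phi(c_k)$ to $\psi_k(c_k)$ in unit time by smooth paths of speed
$<2\eta$. By general position we may assume that at each time the moving
points are distinct and different from $\infty$. Extend their velocities to
a time-dependent vector field of norm $<2\eta$ which vanishes at $\infty$.
Composing $\Phi$ with its flow gives a diffeomorphism $\Phi_1$ with
$\Phi_1(c_k)=\psi_k(c_k)$.

The germ of $\Phi_1^{-1}\psi_k$ at $c_k$ preserves orientation, so it is the
germ of a diffeomorphism with arbitrarily small support. We can therefore
arrange that $\Phi_1=\psi_k$ near $c_k$, with $\Phi_1$ within $3\eta$ of
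$\Phi$. Let $\alpha$ be a homeomorphism which acts on each $D_k$ as the
homothety of centre $c_k$ and ratio $\lambda$, and is supported in disjoint
convex neighbourhoods of the $D_k$ of diameter $<\eta$. Define $\beta$ in the
same way from $D'_k$ and $\psi_k(c_k)$. For small $\lambda>0$ the map
$\Phi'=\beta^{-1}\Phi_1\alpha$ equals $\psi_k$ on $D_k$. Its distance to
$\Phi$ is at most $4\eta+\omega(\eta)$, where $\omega$ is the modulus of
continuity of $\Phi$.
\end{proof}

A point of $Z_p\cap\Gamma_\Phi^n$ is a {\em transverse solution} if $\Phi$
is smooth near each $x_i$ and $\o x\mapsto F(\o x,\Phi(\o x),p)$ has an
invertible real differential there. This zero has local degree $\pm 1$.
Consequently $Z_{p'}\cap\Gamma_{\Phi'}^n$ has a point near it for all
$(\Phi',p')$ sufficiently close to $(\Phi,p)$.

\begin{proposition} \label{perturb}
Let $\Phi$, $\epsilon$ and $\eta$ be as in Lemma~\ref{extend}. Let
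$\Omega^1,\ldots,\Omega^s\subseteq Z$ be open sets of $\eta$-solutions which
cover compact sets $P^1,\ldots,P^s$. Then some $\Phi'\in\G_1$ within
distance $\epsilon$ of $\Phi$ has a transverse solution in $\Omega^l_p$ for
every $l$ and every $p\in P^l$.
\end{proposition}
\begin{proof}
Add a parameter $t$ which does not occur in $F$ and $Q$, and consider
$\Omega=\bigcup_l\Omega^l\times\{|t-l|<1/2\}$ and
$P=\bigcup_lP^l\times\{l\}$. This reduces the problem to $s=1$.
By Lemma~\ref{separate} we may assume that the open sets $X_i=x_i(\Omega)$
are pairwise disjoint, as well as the $Y_i=y_i(\Omega)$. For each $i$ we
construct finitely many disjoint $\eta$-patches with domains in $X_i$ and
images in $Y_i$. Lemma~\ref{extend} will then provide $\Phi'$.

{\em The first $n-1$ equations.} Along with the patches we construct locally
closed complex submanifolds
$\Omega=M_0\supseteq M_1\supseteq\cdots\supseteq M_{n-1}$ which cover $P$.
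The map $\pi$ will be a submersion on $M_i$, and the tangent spaces of its
fibres will project isomorphically onto primitive spaces in the variables
$v_{i+1},\ldots,v_n$.

Suppose that $M_{i-1}$ is constructed and $i<n$. By (P1) the map
$(x_i,y_i,\pi)$ is a submersion on $M_{i-1}$. For $p\in P$ choose a point of
$M_{i-1}$ above $p$, and a slope $A$ which satisfies the conclusion of
Lemma~\ref{linear}.(ii) at this point. It does so at all nearby points.
There are thus a neighbourhood $N$ of $p$ and a nonempty open set
$U\subseteq\C^2$ with the following property: for $p'\in N$ and
$(b,b')\in U$, some point of $M_{i-1}$ above $p'$ has $v_i=(b,b')$ and admits
the slope $A$.

Cover $P$ by finitely many such $N$. Choose one point $(b,b')$ in each
corresponding $U$, in such a way that the $b$ are distinct and the $b'$ are
distinct. The maps $x\mapsto b'+A(x-b)$, restricted to small closed discs
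around the points $b$, are disjoint $\eta$-patches. Let $M_i$ be the set of
points of $M_{i-1}$ such that $v_i$ lies on the graph of one of these
patches, above the interior of its domain, and its slope satisfies the
conclusion of Lemma~\ref{linear}.(ii). This manifold has the required
properties.

{\em The last equation.} The fibres of $M=M_{n-1}$ are curves on which
$dy_n/dx_n$ is finite and nonzero. For $\zeta\in\{1,\sqrt{-1}\}$ let
$M^\zeta$ be the open set where $dy_n/dx_n\notin\zeta\R$. The union of these
two sets is $M$, and $(y_n,\pi)$ is an open map. By compactness there is
$\gamma>0$ such that, for each $p\in P$, one of the two sets
$y_n(M^\zeta_p)$ contains a disc of radius $\gamma$. Choose two disjoint
open sets $G^\zeta\subseteq\C$, each of which meets every disc of radius
$\gamma$.

For $p\in P$ choose $\zeta$ and a point of $M^\zeta_p$ with
$v_n=(b,b')$ and $b'\in G^\zeta$. Consider the square
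\begin{equation} \label{square}
\Sigma=\left\{\left(b+\xi+\sqrt{-1}\,\tau\xi',\
b'+\zeta(\xi'-\sqrt{-1}\,\tau\xi)\right);\
\xi,\xi'\in[-h,h]\right\}.
\end{equation}
For $\tau=0$ it is the product of a horizontal segment and a segment of
direction $\zeta$. We fix $h$ so small that these segments lie in $X_n$ and
$Y_n\cap G^\zeta$ and have diameter $<\eta$. For small $\tau>0$, $\Sigma$ is
the graph of an $\eta$-patch between two thin rectangles: both components
in~(\ref{square}) have Jacobian $\tau$ with respect to $(\xi,\xi')$.

At $\tau=0$ the map $v_n:M_p\rightarrow\C^2$ meets $\Sigma$ transversally at
its centre, since $dy_n/dx_n\notin\zeta\R$. By the implicit function theorem
a transverse intersection at an interior point of $\Sigma$ persists under
small changes of $p$, $b$, $b'$ and $\tau$. Finitely many squares therefore
suffice for all $p\in P$, and they still do after a small change of their
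data. Move the centres slightly so that the source segments lie on distinct
horizontal lines, and the target segments with the same $\zeta$ lie on
distinct parallel lines. Target segments with different $\zeta$ lie in
disjoint sets $G^\zeta$. For small $\tau>0$ the patches are then disjoint.

Let $\Phi'$ extend all the patches. For each $p\in P$ we have found a point
of $\Omega_p\cap\Gamma_{\Phi'}^n$. The first $n-1$ equations cut the tangent
space of $Z_p$ down to that of $M_p$, and the last one cuts it down to zero.
This solution is thus transverse.
\end{proof}

\begin{theorem} \label{cantor}
For generic $\Phi\in\G_1$, the set $Z_p\cap\Gamma_\Phi^n$ has cardinality
$\cont$ for every $p$ such that $Z_p\neq\emptyset$.
\end{theorem}
\begin{proof}
A ball is {\em rational} if its radius and the real coordinates of its
centre are rational. For an open set $O\subseteq\C^{2n}$ let ${\cal S}(O)$
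be the interior of the set of pairs $(\Phi,p)$ such that
$Z_p\cap\Gamma_\Phi^n$ meets $O$. Let ${\cal S}'(O)$ be the set of pairs
$(\Phi,p)$ which belong to ${\cal S}(O_0)\cap{\cal S}(O_1)$ for some
rational open balls $O_0,O_1$ whose closures are disjoint, lie in $O$, and
contain no zeros of $F_p$ other than primitive ones. This set is open.

Let $P$ be a closed rational ball of $\C^r$. If $O$ is a rational open ball
we set ${\cal U}=\{\Phi;\ \{\Phi\}\times P\subseteq{\cal S}(O)\}$.
If $O=\C^{2n}$ and $P\subseteq\pi(Z)$ we set ${\cal U}=\G_1$. In both cases
$\cal U$ is open, and we claim that the open set
${\cal U}'=\{\Phi;\ \{\Phi\}\times P\subseteq{\cal S}'(O)\}$ is dense in it.

Let $\Phi\in\cal U$ be a diffeomorphism, let $\epsilon>0$, and take $\eta$
from Lemma~\ref{extend}. For $p\in P$ the set of $\eta$-solutions in
$Z_p\cap O$ is nonempty, by definition of $\cal U$ or by
Proposition~\ref{approx}. Being open in $Z_p$, it is infinite. Surround two
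of its points by small rational balls $O_0,O_1$ of $\eta$-solutions whose
closures are as above. On a compact neighbourhood of $p$ the closures still
contain only primitive zeros, and both balls still meet the fibres of $Z$.
Cover $P$ by finitely many such neighbourhoods and apply
Proposition~\ref{perturb}. The resulting $\Phi'$ belongs to ${\cal U}'$,
which proves the claim.

A generic $\Phi$ avoids the countably many nowhere dense sets
${\cal U}\setminus{\cal U}'$. If $Z_p\neq\emptyset$ we then have
$(\Phi,p)\in{\cal S}'(\C^{2n})$, and $(\Phi,p)\in{\cal S}(O)$ implies
$(\Phi,p)\in{\cal S}'(O)$ for every rational open ball $O$. This gives a
binary tree of nested balls. By compactness each branch contains a point of
$Z_p\cap\Gamma_\Phi^n$, and different branches contain different points.
\end{proof}

\begin{proof}[Proof of the main theorem]
For $k\geq 1$ let $R_k$ be the set of $(\Phi,\o a)\in\G_1\times\C^k$ such that
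\begin{equation} \label{indep}
\td(\o a,Y/\Q)\geq k+|Y| \quad \mbox{for all finite } Y\subseteq\Gamma_\Phi.
\end{equation}
This is a $G_\delta$ set, as one sees by considering one variety and one
compact set of tuples at a time. By Proposition~\ref{schanuel} its section
above any algebraically independent $\o a$ is comeagre. By the
Kuratowski--Ulam theorem, for generic $\Phi$ the sections of all the $R_k$
are comeagre in $\C^k$. Mycielski's theorem then gives a Cantor set
$A\subseteq\C$ such that~(\ref{indep}) holds for all tuples of distinct
elements of $A$ (see~\cite[8.41 and 19.1]{Kec}).

Fix $\Phi$ which has such a set $A$, satisfies the Schanuel axioms, and
satisfies Theorem~\ref{cantor} for all the countably many pairs $(F,Q)$.
By Propositions~\ref{complete} and~\ref{reduct} it suffices to show that
$(\C,\Phi)$ is $\cont$-rich. Let $E$ be strong with $|E|<\cont$.

Suppose that no element of $A$ is free over $E$. For each $a\in A$ there are
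then a small strong $L\subseteq E$ and a small $L_a\supseteq L$ such that
$a\in L_a$ and $\delta(L_a)\leq\delta(L)$. As $E$ has fewer than $\cont$
small subfields, one $L$ serves for infinitely many $a$. Since $\delta$ is
submodular and $L$ is strong, the subfield generated by any $k$ of these
$L_a$ has $\delta\leq\delta(L)$. By~(\ref{indep}) it has $\delta\geq k$.
This is absurd for large $k$, so (R1) holds.

Let $V$ be a primitive variety over $E$. It is defined over a small strong
$L\subseteq E$. By Lemma~\ref{local} and Theorem~\ref{cantor} it has $\cont$
points whose components are distinct elements of $\Gamma\setminus\Gamma(L)$.
They are generic over $L$. The sets of components $Y,Y'$ of two such points
are equal or disjoint, for otherwise (P1) would give
$$\td(Y\cup Y'/L)\leq 2n-\td(Y\cap Y'/L)<|Y\cup Y'|.$$
One of these sets therefore avoids $\Gamma(E)$, and (R2) holds.
\end{proof}

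\section{Analytic Models} \label{analytic}

\subsection{The Obstruction in Dimension One}

\begin{proof}[Proof of Theorem~\ref{nosmooth}]
For all $c$ and all $q\neq 0$, the variety defined by $x_1x_2=1$ and
$(y_1-c)(y_2-c)=q$ is primitive. In a model of $T_1$ the function
$$f(x)=(\Phi(x)-c)(\Phi(1/x)-c)$$
therefore takes every nonzero value infinitely often. This can be expressed
by sentences in $+,\times,\oplus,\otimes$, so by Proposition~\ref{reduct} it
follows from the theory of the free fusion.

Now let $\Phi$ be as in the theorem. By invariance of domain it is a
homeomorphism, hence proper. If $c\neq\Phi(0)$ then $f(x)$ tends to infinity
as $x$ tends to 0 or $\infty$. Thus $C=\{|f|\leq 1\}$ is a compact subset of
$\C^*$. The area formula holds for continuous maps in
$W^{1,s}_{\rm loc}$, $s>2$~\cite{MM}, and gives
$$\int_{|q|\leq 1}{\rm Card}\,f^{-1}(q)\,dq=\int_C|\det Df|<\infty.$$
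Almost all of these fibres are therefore finite.
\end{proof}

\subsection{Automorphisms of $\C^m$}

Here $m\geq 2$. We use the following result on generic polynomials
\cite[Theorems 1 and 3]{Koi}, \cite{Koi2}.

\begin{theorem}[Koiran] \label{koiran}
For all $N$ and $R$ there is $d$ with the following property. Let
$g(u)=\sum_{j=1}^d\alpha_ju^j$ have algebraically independent coefficients
over $\Q$. Let $W\subseteq\C^{2N}$ be an irreducible variety of dimension
$N$ in the variables $u_i,w_i$, defined over a finitely generated field $k$
of transcendence degree at most $R$. Assume that the $u_i$ are nonconstant
and pairwise distinct on $W$, and that some projection which retains one of
$u_i,w_i$ for each $i$ is dominant. Then $W$ has a point $(\o u,g(\o u))$
which is generic over $k$. It has only finitely many points
$(\o u,g(\o u))$ with distinct nonzero $u_i$.
\end{theorem}

We turn $g$ into a bijection by composing shears. This imitates the Feistel
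construction of pseudorandom permutations from pseudorandom
functions~\cite{LR}. Choose nonzero vectors $e_j$ and nonzero linear forms
$\ell_j$, $1\leq j\leq q$, such that $\ell_j(e_j)=0$ and the matrices
$e_j\ell_j$ span $\mathfrak{sl}_m$. Then the $e_j$ span $\C^m$ and the
$\ell_j$ span its dual. Choose $e_0$ outside the kernels of the $\ell_j$,
and rescale them so that $\ell_j(e_0)=j$. Choose $\ell_0\neq 0$ with
$\ell_0(e_0)=0$, and put $(e_{q+1},\ell_{q+1})=(e_0,\ell_0)$. We set
$$\Theta_g=S_{q+1}\circ\cdots\circ S_0,\qquad S_j(x)=x+g(\ell_j(x))\,e_j.$$

\begin{proof}[Proof of Theorem~\ref{holo}]
The Schanuel axioms are given by Proposition~\ref{schanuel}. Fix $(F,Q)$, a
compact set $P\subseteq\pi(Z)$ and a polynomial $\Phi\in\G_m$. We will find
$\Phi'$ arbitrarily close to $\Phi$ such that $Z_p\cap\Gamma_{\Phi'}^n$ has
an isolated point for all $p\in P$. Isolated zeros of holomorphic maps
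$\C^{mn}\rightarrow\C^{mn}$ persist under perturbation. The inductive axiom
restricted to $P$ then holds on a dense open subset of $\G_m$, and it
follows that a generic automorphism is a model of $T_m$. We take
$$\Phi'=\Psi_{s'}^{-1}\circ\Theta_g\circ\Psi_s\circ\Phi.$$

We first choose $s$ and $s'$. We want each $Z_p$, $p\in P$, to have a
component $V$ on which the $2n$ functions
\begin{equation} \label{outer}
\ell_0(\Psi_s\Phi(x_i)),\qquad \ell_0(\Psi_{s'}(y_i))
\end{equation}
are nonconstant and pairwise distinct. Locally $\pi$ is a product with
connected fibres. By (P2) we can choose $r+2$ local sections of this product
whose $n(r+2)$ points $x_i$ are distinct, and likewise for the $y_i$.
Finitely many such choices cover $P$. Let $\Psi_s$ be given by
Lemma~\ref{spray} for the resulting tuples of points $\Phi(x_i)$ and $y_i$.
The values of~(\ref{outer}) on the sections depend submersively on $(s,s')$.
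If our requirement fails, they satisfy one of finitely many systems of $r+1$
independent complex linear equations. This happens on a set of triples
$(p,s,s')$ of real codimension at least $2r+2$. Almost every small $(s,s')$
is therefore suitable for all $p\in P$.

Fix $p$ and $V$, and let $V'$ be the Zariski closure of the image of $V$
under the maps $\Psi_s\Phi$ on the $x_i$ and $\Psi_{s'}$ on the $y_i$.
Let $W$ be the variety of all $x_i\in\C^m$ and $w_{ij}\in\C$
($1\leq i\leq n$, $0\leq j\leq q+1$) such that
$$\Bigl(x_i,\ x_i+\sum_jw_{ij}e_j\Bigr)_{1\leq i\leq n}\in V'.$$
It is irreducible of dimension $N=n(q+2)$. Set
$u_{ij}=\ell_j(x_i+\sum_{h<j}w_{ih}e_h)$. Since the $\ell_j$ span the dual
space, the functions $u_{ij},w_{ij}$ embed $W$ linearly in $\C^{2N}$.
The points of $W$ with $w_{ij}=g(u_{ij})$ correspond exactly to the points
of $V'$ with $y_i=\Theta_g(x_i)$.

The functions $u_{i0}$ and $u_{i,q+1}$ are those of~(\ref{outer}).
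If we add $t$ to $w_{i0}$ and subtract $t$ from $w_{i,q+1}$, we stay in $W$,
$u_{ij}$ increases by $jt$ for $1\leq j\leq q$, and the other functions $u$
are unchanged. All the $u_{ij}$ are thus nonconstant and pairwise distinct.

Apply Lemma~\ref{linear}.(i) at a general point of $V'$. The products
$(I+\sigma_{q+1}e_{q+1}\ell_{q+1})\cdots(I+\sigma_0e_0\ell_0)$ are Zariski
dense in ${\rm SL}_m$, so we may assume that $A_i$ is such a product with
coefficients $\sigma_{ij}$. Above this point, a tangent vector to $W$ which
is killed by all the forms $dw_{ij}-\sigma_{ij}\,du_{ij}$ satisfies
$dy_i=A_i\,dx_i$. Hence $dx_i=0$, and then $du_{ij}=dw_{ij}=0$ by induction
on $j$. The exterior product of these $N$ forms is thus nonzero. Expanding it
gives a dominant projection as in Theorem~\ref{koiran}.

The sets $V$ and $W$ are defined over a field whose transcendence degree is
bounded independently of $p$. One degree $d$ therefore serves for all
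$p\in P$, and we may take the coefficients of $g$ arbitrarily small.
Theorem~\ref{koiran} gives a generic point of $V$ on $\Gamma_{\Phi'}^n$, and
its finiteness assertion shows that this point is isolated.

It remains to see that a holomorphic model of $T_m$ is quasiminimal. Let $L$
be a small strong subfield containing the parameters of a formula.
By Proposition~\ref{complete} it suffices to show that only countably many
elements are not free over $L$, or that there are only countably many tight
sets. Let $\o v$ enumerate a tight set and let $V$ be its locus over $L$.
There are countably many possibilities for $V$, and we claim that $\o v$ is
isolated in $V\cap\Gamma^n$. Otherwise this analytic set contains a
nonconstant holomorphic disc through $\o v$. Near $\o v$ the points of the
disc have distinct components outside the finite set $\Gamma(L)$, so they
are generic in $V$ over $L$. But a nonconstant coordinate takes an algebraic
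value at one of them, a contradiction.
\end{proof}

\subsection{Generic Curves}

The limit theory of generic curves is the theory of the rich curved
fields~\cite{CHKP}. These are pairs $(K,C)$ with $C\subseteq K^2$, where
self-sufficiency and richness are defined as in section~\ref{fusion} from
the function $\td(k/\Q)-|C\cap k^2|\geq 0$ on small subfields.

\begin{corollary}
For generic $\Phi\in\G_2$, the curve $C=\Phi(\C\times\{0\})$ is a model of
the limit theory of generic curves.
\end{corollary}
\begin{proof}
Each point of $C$ lifts to a point of $\Gamma$ at the cost of one extra
coordinate. The Schanuel axioms thus give $\td(Y/\Q)\geq|Y|$ for finite
$Y\subseteq C$. Let $k$ be self-sufficient. A minimal self-sufficient
extension of $k$ is of one of two kinds.

The first kind is generated by one element and has no new point. Choose a
small strong $L\supseteq k$ and an element $a$ free over $L$. Split a finite
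$Y\subseteq C\setminus k^2$ into the set $Y_1$ of points whose lifts lie in
$\Gamma(L)$ and its complement $Y_2$. Then
$\td(a,Y/k)\geq\td(Y_1/k)+\td(a,Y_2/L)>|Y|$, so $k\langle a\rangle$ realizes
this extension self-sufficiently.

The second kind is generated by $n$ new points whose locus $V$ satisfies
$\dim V=n$ and $\dim V_I>|I|$ for nonempty proper $I$. The variety
$(\C\times\{0\})^n\times V$ is then primitive. By Lemma~\ref{local} some
point of $V$ consists of distinct points of $C\setminus k^2$. Since $k$ is
self-sufficient, this point is generic over $k$ and generates a
self-sufficient field with no further new point.
\end{proof}

\begin{remark}
The intersection number in Proposition~\ref{approx} is positive because
$\Phi$ preserves orientation. For complex conjugation that proposition is
false: the closure of the curve $xy=-1$ in $S\times S$ does not meet the graph.
\end{remark}

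\end{document}
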